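\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Top}{\mathbf{Top}}
\newcommand{\QN}{\mathrm{QN}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\Surj}{\mathrm{Surj}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Bij}{\mathrm{Bij}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Cl}{\mathrm{Cl}}
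\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Dense}{\mathrm{Dense}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Split}{\mathrm{Split}}
\newcommand{\Tz}{\mathrm{Fib}_0}
\newcommand{\To}{\mathrm{Fib}_1}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\sK}{\mathsf K}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}

\title[Finiteness of the Quillen negation monoid]{Finiteness of the Quillen negation monoid of topological spaces via lifting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The left and right lifting properties define two operations on classes of continuous maps. We show that iterating them produces at most 31 classes from any given class, and that this bound is attained. The monoid generated by the two operations is finite, which answers a question of Gavrilovich and Rabinovich. Exactly ten classes of continuous maps can be defined both by a left and by a right lifting property.
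\end{abstract}

\maketitle

\section{Introduction}

In homotopy theory, classes of maps are commonly specified by lifting properties. Following D.~Quillen \cite{Qui}, one passes from a class $P$ to the class $P^l$ or $P^r$ of maps with the left or right lifting property against $P$. M.~Gavrilovich \cite{Gav14,Gav24} observed that many notions of point-set topology, among them connectedness, several separation axioms, and compactness of Hausdorff spaces, arise by iterating these operations on maps between finite spaces. In \cite{GR}, Gavrilovich and M.~Rabinovich named the monoid generated by $l$ and $r$ the \emph{Quillen negation monoid} of a category. They showed that it is finite for the category of sets, and that in the category $\Top$ of topological spaces the single map from the empty space to a point generates 21 classes. They asked whether the Quillen negation monoid of $\Top$ is finite. They also pointed out that orbits may be harder to compute for maps involving three-point spaces, since compactness already appears there.

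We prove that the monoid is finite (Theorem~\ref{thm:finite}). We also find the sharp analogue of C.~Kuratowski's theorem \cite{Kur} that closure and complement produce at most 14 sets from a given subset of a space. For every class $P$ of continuous maps, the list
\[
P,\ P^l,\ P^r,\ P^{ll},\ P^{lr},\ P^{rl},\ P^{rr},\ P^{lll},\ \dots
\]
contains at most 31 distinct classes, and for a suitable $P$ it contains exactly 31 (Theorem~\ref{thm:31}). No restriction is placed on $P$ or on the spaces involved.

The proof works with \emph{lifting pairs}, that is, pairs $(L,R)$ with $L=R^l$ and $R=L^r$. Every weak factorization system is such a pair. Moving either class to the opposite side gives two new pairs,
\[
\sigma(L,R)=(L^l,L^{lr})\qquad\text{and}\qquad \tau(L,R)=(R^{rl},R^r).
\]
We show that any two successive shifts send an arbitrary lifting pair into an explicit list of twenty. The reason is that $L$ is stable under pushouts, and $R$ under pullbacks and products. A single map in either class therefore forces the class to contain many others, and these nearly determine the shift. As a consequence, exactly ten classes occur both on the left and on the right of a lifting pair (Corollary~\ref{cor:ten}).

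The finiteness question is also raised in \cite{GR} for finite groups of a fixed exponent. We do not address that case.

\subsection*{Organization}
Section~\ref{sec:prelim} sets up lifting pairs and their shifts, and Section~\ref{sec:classes} describes the twenty pairs.

The main arguments are in Section~\ref{sec:shifts}. Subsection~\ref{sec:left} treats the shift $\sigma$, and Subsections~\ref{sec:right-init} and~\ref{sec:right-other} treat $\tau$. Finiteness is proved in Subsection~\ref{sec:finite}, and the sharp bound in Subsection~\ref{sec:31}.

Section~\ref{sec:chain} shows that the Quillen negation monoid of chain complexes is infinite. It uses only Definition~\ref{defn:lifting}.

\subsection*{Notation}
Maps between spaces are continuous, and no separation axioms are assumed.
\begin{itemize}
\item $\one$, $\two$ --- the discrete spaces with one and two points.
\item $I$ --- the indiscrete space $\{0,1\}$.
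\item $S$ --- the Sierpi\'nski space, with open point $o$ and closed point $c$.
\item $S\to I$ --- a bijection.
\item $f\boxslash g$ --- $f$ has the left lifting property against $g$.
\item $[1],\dots,[20]$ --- the lifting pairs of Table~\ref{table}.
\end{itemize}

\section{Preliminaries on lifting properties}\label{sec:prelim}

This section contains the formal facts that we need. A general reference is \cite[\S14.1]{MP}.

\begin{defn}\label{defn:lifting}
For morphisms $f\colon A\to B$ and $g\colon X\to Y$ of a category $\mathcal C$, write $f\boxslash g$ if, whenever $u\colon A\to X$ and $v\colon B\to Y$ satisfy $gu=vf$, there is $\lambda\colon B\to X$ with $\lambda f=u$ and $g\lambda=v$. For a class $P$ of morphisms, set
\[
P^l=\{f\mid f\boxslash p\text{ for all }p\in P\},\qquad
P^r=\{g\mid p\boxslash g\text{ for all }p\in P\}.
\]
Words in $l$ and $r$ act from left to right, so $P^{lr}=(P^l)^r$. The \emph{orbit} of $P$ consists of all the classes $P^w$, including $P$ itself. The \emph{Quillen negation monoid} $\QN(\mathcal C)$ is the monoid of words, where two words are identified if they act in the same way on every class.
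\end{defn}

Both operations reverse inclusions, and $P^{lrl}=P^l$ and $P^{rlr}=P^r$. A class of the form $P^l$ is a \emph{left class}, and one of the form $P^r$ is a \emph{right class}. An intersection of left classes is a left class, and $P^{rl}$ is the smallest left class containing $P$. Dually, $P^{lr}$ is the smallest right class containing $P$.

\begin{prop}[{\cite[\S14.1]{MP}}]\label{prop:closure}
\leavevmode
\begin{enumerate}
\item Left and right classes contain the isomorphisms and are closed under composition and retracts. Left classes are closed under pushouts and coproducts, and right classes under pullbacks and products.
\item Suppose that $L$ and $R$ are closed under retracts, that $L\subseteq R^l$, and that every morphism is a member of $L$ followed by a member of $R$. Then $L=R^l$ and $R=L^r$.
\end{enumerate}
\end{prop}

\begin{defn}
A \emph{lifting pair} is a pair $\pi=(L,R)$ with $L=R^l$ and $R=L^r$. Its \emph{shifts} are the lifting pairs $\sigma\pi=(L^l,L^{lr})$ and $\tau\pi=(R^{rl},R^r)$. Shifts are composed as functions, so $\sigma\tau\pi=\sigma(\tau\pi)$.

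To a class $P$ we attach the lifting pairs $\pi_l=(P^l,P^{lr})$ and $\pi_r=(P^{rl},P^r)$. We write $\Omega(P)$ for the collection consisting of these two pairs and all their iterated shifts.
\end{defn}

\begin{lemma}\label{lem:orbit}
The classes $P^w$ with $w$ nonempty are exactly the members of the pairs in $\Omega(P)$. The class $P^w$ is obtained by choosing $\pi_l$ or $\pi_r$, applying a sequence of shifts, and choosing a side, and these choices depend only on $w$.
\end{lemma}

\begin{proof}
If $\pi=(L,R)$, then $L^r$ and $R^l$ are the members of $\pi$, while $L^l$ is the left class of $\sigma\pi$ and $R^r$ is the right class of $\tau\pi$. The statements follow by induction.
\end{proof}

\begin{lemma}\label{lem:two-sided}
Let $\pi=(L,R)$ and $\pi'=(L',R')$ be lifting pairs. Then $R=L'$ if and only if $\tau\pi=\pi'$ and $\sigma\pi'=\pi$.
\end{lemma}

\begin{proof}
If $R=L'$, then $R^r=R'$ and $(L')^l=L$. Conversely, the two equations give $L'=R^{rl}\supseteq R$ and $R=(L')^{lr}\supseteq L'$.
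\end{proof}

\section{Classes of continuous maps}\label{sec:classes}

From here until Section~\ref{sec:chain} we work in $\Top$. We write $\All$, $\Iso$, $\Surj$, $\Inj$, $\Bij$, $\Quot$, $\Emb$, and $\Cl$ for the classes of all maps, homeomorphisms, surjections, injections, bijections, quotient maps, embeddings, and closed embeddings.

\begin{defn}
A map $f\colon X\to Y$ belongs to
\begin{itemize}
\item $\Init$ (is \emph{initial}) if every open subset of $X$ is the preimage of an open set;
\item $\Fin$ (is \emph{final}) if every subset of $Y$ with open preimage is open;
\item $\Ind$ if it is initial and surjective;
\item $\Sum$ if it is an embedding with clopen image;
\item $\Disc$ if it lies in $\Sum$ and $Y\smallsetminus f(X)$ is discrete;
\item $\Dense$ if its image is dense;
\item $\Con$ if its image lies in no proper clopen subset of $Y$;
\item $\Split$ if it has a continuous section;
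\item $\Tz$ or $\To$ if all its fibers are $T_0$ or $T_1$, respectively.
\end{itemize}
If $\Iso\subseteq M\subseteq\Emb$, we let $M^+$ be the class of composites $mq$ with $q\in\Ind$ and $m\in M$.
\end{defn}

We have $\Ind\subseteq\Split\subseteq\Quot$, and $\Ind$ consists of the quotient maps with indiscrete fibers. Also $\Emb^+=\Init$, while $\Cl^+$ and $\Sum^+$ consist of the initial maps with closed and clopen image, respectively. The following descriptions, familiar from \cite{Gav14,GR}, are direct translations of the definitions:
\begin{equation}\label{eq:tests}
\begin{aligned}
\Surj&=\{\varnothing\to\one\}^r=\{\one\to I\}^l, &\qquad \Inj&=\{\two\to\one\}^r=\{I\to\one\}^l,\\
\Tz&=\{I\to\one\}^r, & \To&=\{S\to\one\}^r,\\
\Init&=\{S\to\one\}^l, & \Fin&=\{S\to I\}^l,\\
\Dense&=\{\{c\}\to S\}^l, & \Con&=\{\one\to\two\}^l.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:fibers}
\leavevmode
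\begin{enumerate}
\item Let $f$ be a quotient map. If every map from a fiber of $f$ to a fiber of $g$ is constant, then $f\boxslash g$.
\item Let $g\in\Cl^r$. Then $g\in\Split$, and every map from a fiber of $g$ to a $T_1$ space is constant. In particular, $\Cl^r\cap\To=\Iso$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the top map of any lifting problem is constant on the fibers of $f$, so it descends to a lift.

In (2), a section exists because every map with empty domain is a closed embedding. Let $V=\two\cup\{v\}$, where a nonempty set is open exactly when it contains $v$. Since $\two\to V$ is a closed embedding, any two points of a fiber $F$ of $g$ lie in the image of a map $V\to F$. Every map from $V$ to a $T_1$ space is constant, so the same holds for $F$. Finally, an injection with a continuous section is a homeomorphism.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.12}
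\begin{tabular}{c|r|ll|rr}
block & pair & $L$ & $R$ & $\sigma$ & $\tau$\\ \hline
$\sK$ & 1 & $\Iso$ & $\All$ & 2 & 2\\
& 2 & $\All$ & $\Iso$ & 1 & 1\\
& 3 & $\Disc$ & $\Surj$ & 7 & 4\\
& 4 & $\Surj$ & $\Emb$ & 3 & 5\\
& 5 & $\Emb$ & $\Emb^r$ & 4 & 6\\
& 6 & $(\To)^l$ & $\To$ & 3 & 2\\
& 7 & $\Con$ & $\Con^r$ & 1 & 8\\
& 8 & $\Cl$ & $\Cl^r$ & 9 & 6\\
& 9 & $\Dense$ & $\Cl$ & 1 & 8\\ \hline
$\sA$ & 10 & $\Quot$ & $\Inj$ & 3 & 11\\
& 11 & $\Inj$ & $\Ind$ & 10 & 12\\
& 12 & $\Ind$ & $\Tz$ & 11 & 2\\ \hline
$\sB$ & 13 & $\Fin$ & $\Bij$ & 1 & 14\\
& 14 & $\Bij$ & $\Init$ & 13 & 15\\
& 15 & $\Init$ & $\Emb^r\cap\Tz$ & 14 & 6\\ \hline
$\sC$ & 16 & $\Dense\cap\Inj$ & $\Cl^+$ & 10 & 17\\
& 17 & $\Cl^+$ & $\Cl^r\cap\Tz$ & 16 & 6\\ \hline
& 18 & $\Con\cap\Inj$ & $(\Con\cap\Inj)^r$ & 10 & 17\\
& 19 & $\Sum$ & $\Split$ & 7 & 10\\
& 20 & $\Sum^+$ & $\Split\cap\Tz$ & 18 & 10
\end{tabular}
\medskip
\caption{The standard pairs. The last two columns are verified in Proposition~\ref{prop:table}. The blocks are used in Subsection~\ref{sec:31}.}\label{table}
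\end{table}

\begin{prop}\label{prop:standard}
The rows of Table~\ref{table} are twenty distinct lifting pairs.
\end{prop}

\begin{proof}
Rows 1 and 2 are clear. Rows 4, 9, 10, 13, and 14 are the usual orthogonal factorization systems. They factor $f\colon X\to Y$ through, respectively, the image, its closure, the image with the quotient topology, $Y$ with the final topology, and $X$ with the initial topology.

For rows 3, 19, 11, and 12 we use Proposition~\ref{prop:closure}(2). The classes involved are closed under retracts. Factor $f$ through
\[
X\sqcup Y_{\mathrm{discrete}},\qquad X\sqcup Y,\qquad Y\times(X\sqcup\one)_{\mathrm{indiscrete}},\qquad X/{\sim},
\]
respectively, where $\sim$ identifies topologically indistinguishable points with the same image. In rows 3 and 19, a lift is defined on the complementary summand by choosing preimages or by using a section. In row 11 every set-theoretic lift is continuous, and in row 12 we use Lemma~\ref{lem:fibers}(1).

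The class $M^+$ contains $M$ and $\Ind$ and consists of composites of their members. Rows 11 and 12 therefore give
\begin{equation}\label{eq:plus}
(M^+)^l=M^l\cap\Inj,\qquad (M^+)^r=M^r\cap\Tz.
\end{equation}
Rows 5, 6, 7, 15, and 18 now follow from \eqref{eq:tests}, since $\Emb=\Init\cap\Inj$.

For rows 8, 17, and 20 it remains to show that $\Cl$, $\Cl^+$, and $\Sum^+$ are left classes. Let $E=\{0,1,z\}$, with $\{z\}$ as its only nontrivial closed set, and let $p\colon E\to I$ fix $0$ and $1$ and send $z$ to $0$. We claim that an initial map $f\colon A\to B$ satisfies $f\boxslash p$ exactly when its image is closed. If $f\boxslash p$, take $u$ constant at $z$ and $v$ with $v^{-1}(0)=f(A)$. A lift $\lambda$ has $\lambda^{-1}(z)=f(A)$, so the image is closed. Conversely, suppose the image is closed, and let $pu=vf$. Then $G=f(u^{-1}(z))$ is closed and $f^{-1}(G)=u^{-1}(z)$. The map equal to $z$ on $G$ and to $v$ elsewhere is a lift. Hence $\Cl^+$ and $\Cl=\Cl^+\cap\Inj$ are left classes. Making $\{z\}$ open instead detects open images, so $\Sum^+$ is a left class as well.

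For row 16, by \eqref{eq:plus} we need only show that every $g\colon X\to Y$ in $(\Dense\cap\Inj)^r$ lies in $\Cl^+$. Such a map lies in $\Bij^r=\Init$. If $y$ is in the closure of $g(X)$, give the set $X\sqcup\{y\}$ the initial topology from $Y$. Lifting the dense injection of $X$ into this space against $g$ shows that $y\in g(X)$.

The nineteen explicitly described left classes are distinct. The remaining one, $(\To)^l$, is the only one that contains $S\to\one$ but not $\two\to\one$.
\end{proof}

We call $[1],\dots,[20]$ the \emph{standard pairs}.

\begin{rem}
The pairs $[1],\dots,[12]$ and $[19]$, together with their shifts, occur in the orbit of $\{\varnothing\to\one\}$ computed in \cite{GR}. Our arguments do not rely on that computation.
\end{rem}

\section{Shifting an arbitrary lifting pair}\label{sec:shifts}

In this section, $\pi=(L,R)$ denotes an arbitrary lifting pair in $\Top$. We show that each of its shifts either is standard or has only standard shifts, and then draw the consequences for orbits.

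\subsection{The left shift}\label{sec:left}
Pushouts reduce a failure of surjectivity, injectivity, or initiality to a map with a very small domain.

\begin{lemma}\label{lem:pushouts}
\leavevmode
\begin{enumerate}
\item If $L\not\subseteq\Surj$, then $L$ contains a nonsurjective map $\one\to Z$.
\item If $L\not\subseteq\Inj$, then $L$ contains $I\to\one$.
\item If $L\not\subseteq\Init$, then $L$ contains $S\to\one$ or $S\to I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\colon X\to Y$ in $L$ witness the hypothesis. For (1), push out along $X\to\one$.

For (2), push out along a map $X\to I$ that separates two points with the same image under $g$. The result is a constant map $I\to Z$, and $I\to\one$ is a retract of it.

For (3), let $U\subseteq X$ be open but not the preimage of an open set. Push out along the map $X\to S$ for which $U$ is the preimage of $o$, obtaining $h\colon S\to Z$ in $L$. By the choice of $U$, no open subset of $Z$ has preimage $\{o\}$. Thus $h(S)$ is a point or a copy of $I$. In either case $Z$ retracts onto $h(S)$, so $S\to h(S)$ is a retract of $h$.
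\end{proof}

\begin{prop}\label{prop:left}
Suppose that $L\not\subseteq\Init$. Then $\sigma\pi$ is standard, and $L^l$ is as follows.
\[
\begin{array}{c|cc}
 & L\subseteq\Inj & L\not\subseteq\Inj\\ \hline
L\subseteq\Surj & \Fin\ \ [13] & \Disc\ \ [3]\\
L\not\subseteq\Surj & \Quot\ \ [10] & \Iso\ \ [1]
\end{array}
\]
\end{prop}

\begin{proof}
In each case the stated class is contained in $L^l$, because it is $\Bij^l$, $\Surj^l$, $\Inj^l$, or $\All^l$. For the reverse inclusions, let $f\colon A\to B$ lie in $L^l$.

If $L\subseteq\Inj$, then $L$ contains $S\to I$ by Lemma~\ref{lem:pushouts}, so $f$ is final.

If $L\not\subseteq\Inj$, the same lemma and closure under composition show that $L$ contains $I\to\one$ and $S\to\one$. Hence $f$ is an embedding and $(\To)^l\subseteq L$. We show that $f\in\Disc$. Choose an infinite cardinal $\kappa\ge|B|$, disjoint sets $E_0,E_1$ of cardinality greater than $\kappa$, and points $p_i\in E_i$. Topologize $E=E_0\cup E_1$ by declaring a proper subset $F$ closed when $|F|\le\kappa$ and $F$ contains $p_i$ whenever it meets $E_i$. Neither $E_i$ is closed, so the map $q\colon E\to I$ with fibers $E_0$ and $E_1$ is a quotient map. The closure of each point of $E_i$ contains $p_i$, so every map from $E_i$ to a $T_1$ space is constant. By Lemma~\ref{lem:fibers}(1), $q\in(\To)^l\subseteq L$.

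Let $V$ be any subset of $B$ containing $f(A)$. Take $u\colon A\to E$ constant at $p_0$ and $v\colon B\to I$ with $v^{-1}(0)=V$, and let $\lambda\colon B\to E$ be a lift. The two sets $(\lambda(B)\cap E_i)\cup\{p_i\}$ are closed, and their preimages are $V$ and $B\smallsetminus V$. Thus every such $V$ is clopen, and $f\in\Disc$.

This proves the first row, and shows that $f$ is final in all cases. Suppose now that $L$ contains a nonsurjective map $\one\to Z$. A point $b\notin f(A)$ would be clopen in $B$. Sending $b$ outside the image of $\one$, and the rest of $B$ to that image, would give a lifting problem with no solution. So $f$ is surjective, which proves the second row.
\end{proof}

\subsection{The right shift for initial maps}\label{sec:right-init}
We start with three consequences of stability under pullback.

\begin{lemma}\label{lem:pullbacks}
Let $f\colon X\to Y$ lie in $R$.
\begin{enumerate}
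\item The class $R$ contains $X\to f(X)$, and it contains $F\to\one$ for each fiber $F$ of $f$.
\item If $f$ is not surjective, then $R$ contains all maps with empty domain, and $R^r\subseteq\Split$.
\item If $f$ is not surjective and $X\neq\varnothing$, then $R$ contains $\one\to\two$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps in (1) and (2) are pullbacks of $f$, and a map lifts against all maps with empty domain exactly when it has a section. For (3), pull back along a map $\two\to Y$ that selects one point inside $f(X)$ and one outside. The result has $\one\to\two$ as a retract.
\end{proof}

The next lemma is the main step. It uses products of arbitrarily large size to turn lifting against one embedding into lifting against many.

\begin{lemma}\label{lem:pigeonhole}
Suppose that $R$ contains the inclusion of a nonempty subspace $D\subseteq Y$ whose complement is a single point $y$. Let $A\subseteq X$ be a subspace. If $A$ is closed in $X$, or if $D$ is dense in $Y$, then $(A\to X)\boxslash g$ for every $g\in R^r$.
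\end{lemma}

\begin{proof}
Write $g\colon E\to B$, and let $u\colon A\to E$ and $v\colon X\to B$ satisfy $gu=v|_A$. Choose an uncountable set $K$ whose cardinality exceeds that of the set of all functions $X\smallsetminus A\to E$. Consider the subspace
\[
Z=\bigl(A\times D^K\bigr)\cup\bigl((X\smallsetminus A)\times(Y^K\smallsetminus D^K)\bigr)\subseteq X\times Y^K.
\]
The inclusion $A\times D^K\to Z$ is a pullback of $D^K\to Y^K$, so it lies in $R$. Hence there is a map $\lambda\colon Z\to E$ with $\lambda(a,t)=u(a)$ on $A\times D^K$ and $g\lambda(x,t)=v(x)$ on $Z$.

Fix $d\in D$, and let $t_\infty\in D^K$ be the point with all coordinates $d$. For $k\in K$, obtain $t_k$ from $t_\infty$ by changing the $k$th coordinate to $y$. Every neighborhood of $t_\infty$ contains all but finitely many $t_k$. By the choice of $K$, there is an infinite set $K'\subseteq K$ such that the functions $\lambda(-,t_k)$ on $X\smallsetminus A$ agree for all $k\in K'$. Define $h\colon X\to E$ to be this common function on $X\smallsetminus A$ and to be $u$ on $A$. Then $gh=v$, and it remains to prove that $h$ is continuous. Let $O$ be an open set containing $h(x)$.

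If $x\in A$, choose an open box $W\times N$ around $(x,t_\infty)$ with $\lambda((W\times N)\cap Z)\subseteq O$. The set $N$ contains $t_\infty$ and some $t_k$ with $k\in K'$. Hence $h(W)\subseteq O$.

If $x\notin A$, fix $k\in K'$ and choose such a box around $(x,t_k)$. Then $h(W\smallsetminus A)\subseteq O$, which suffices when $A$ is closed. When $D$ is dense, $N$ contains a point $t\in D^K$, so we also have $h(a)=\lambda(a,t)\in O$ for all $a\in W\cap A$.
\end{proof}

\begin{prop}\label{prop:right-init}
Suppose that $R\subseteq\Init$. Then $\tau\pi$ is standard, and $R^r$ is as follows.
\[
\begin{array}{l|ll}
 & R\subseteq\Inj & R\not\subseteq\Inj\\ \hline
R\subseteq\Surj & \All\ \ [1] & \Tz\ \ [12]\\
R\not\subseteq\Surj,\ (\one\to\two)\notin R & \Split\ \ [19] & \Split\cap\Tz\ \ [20]\\
R\subseteq\Cl^+,\ (\one\to\two)\in R & \Cl^r\ \ [8] & \Cl^r\cap\Tz\ \ [17]\\
R\not\subseteq\Cl^+ & \Emb^r\ \ [5] & \Emb^r\cap\Tz\ \ [15]
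\end{array}
\]
\end{prop}

\begin{proof}
Suppose first that $R\subseteq\Inj$, so that $R\subseteq\Emb$. In the first row, $R=\Iso$. In the second, Lemma~\ref{lem:pullbacks} shows that $R$ consists of the homeomorphisms and the maps with empty domain. In the third, $R\subseteq\Cl$ gives $\Cl^r\subseteq R^r$, and Lemma~\ref{lem:pigeonhole} applied to $\one\to\two$ gives the reverse inclusion. In the fourth, $R$ contains the inclusion of a subspace $D$ that is not closed. For $y\in\overline D\smallsetminus D$, the dense inclusion $D\to D\cup\{y\}$ is a pullback of it. Lemma~\ref{lem:pigeonhole} then gives $R^r\subseteq\Emb^r$, and equality follows from $R\subseteq\Emb$.

Now suppose that $R\not\subseteq\Inj$, and let $M$ be the right class $R\cap\Emb$. Each $f\in R$ factors as $mq$ with $q\in\Ind$ and $m$ the inclusion of the image. A section of $q$ exhibits $m$ as a retract of $f$. Thus $M\subseteq R\subseteq M^+$, and $M$ falls in the same row as $R$. Some fiber $F$ of a map in $R$ is indiscrete with at least two points, so $R$ contains the retract $I\to\one$ of $F\to\one$. By \eqref{eq:tests} and \eqref{eq:plus}, $R^r=M^r\cap\Tz$.
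\end{proof}

\subsection{The right shift in the remaining cases}\label{sec:right-other}
The answer now depends on whether all surjections in $R$ are quotient maps.

\begin{prop}\label{prop:nonquotient}
Suppose that $R$ contains a surjection that is not a quotient map. Then $\tau\pi$ is standard, and $R^r$ is as follows.
\[
\begin{array}{c|cc}
 & R\subseteq\Inj & R\not\subseteq\Inj\\ \hline
R\subseteq\Surj & \Init\ \ [14] & \Emb\ \ [4]\\
R\not\subseteq\Surj & \Ind\ \ [11] & \Iso\ \ [2]
\end{array}
\]
\end{prop}

\begin{proof}
Let $f\colon X\to Y$ be the given surjection. Choose $V\subseteq Y$ that is not open but has open preimage. Put $D=Y\smallsetminus V$, and choose $y\in V\cap\overline D$.

We claim that $R^r\subseteq\Init$. If $g\colon E\to B$ is not initial, there are a closed set $C\subseteq E$ and a point $e\notin C$ with $g(e)\in\overline{g(C)}$. Put $z=(e,y)$ and $Z=(C\times D)\cup\{z\}$. Give $Z$ the coarsest topology in which all points of $C\times D$ are open and $g\times\mathrm{id}\colon Z\to B\times Y$ is continuous. The point $z$ is not open, so the projection $p\colon Z\to E$ is not continuous.

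Let $f'\colon Z'\to Z$ be the pullback of $f$ along $Z\to Y$. It is a surjection in $R$. All its fibers are open, the fiber over $z$ being the preimage of $f^{-1}(V)$. Hence $pf'$ is continuous, and so is $gp$. These two maps form a lifting problem from $f'$ to $g$ whose only set-theoretic solution is $p$. Thus $g\notin R^r$, proving the claim.

If $R\not\subseteq\Surj$, then $R^r\subseteq\Surj$ by Lemma~\ref{lem:pullbacks}. If $R\not\subseteq\Inj$, then $R$ contains a map $F\to\one$ such that $F$ maps onto $I$, so $R^r\subseteq\Tz\cap\Init=\Emb$. Hence $R^r$ is contained in the stated class. The reverse inclusion holds because that class is $\Bij^r$, $\Surj^r$, $\Inj^r$, or $\All^r$.
\end{proof}

In the last case, $R^r$ is governed by a disconnectedness in the sense of A.~V.~Arhangel'ski\u{\i} and R.~Wiegandt \cite{AW}, namely the class $\mathcal D$ in the proof below. One further shift forgets almost everything about $\mathcal D$.

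\begin{prop}\label{prop:quotient}
Suppose that $R\not\subseteq\Init$ and that every surjection in $R$ is a quotient map. Then $\sigma\tau\pi\in\{[1],[3]\}$, and one of the following holds:
\begin{enumerate}
\item $\tau\pi\in\{[2],[10]\}$;
\item $(\two\to\one)\in R^r$ and $\tau\tau\pi\in\{[2],[10]\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pullbacks}(1), $R$ contains a quotient map that is not initial. This map has a fiber $F$ that is not indiscrete, and $R$ contains $F\to\one$. So $R^{rl}$ is contained in neither $\Init$ nor $\Inj$, and Proposition~\ref{prop:left} gives the first assertion. Since $F$ maps onto $S$, we also have $R^r\subseteq\To$.

If $R$ contains $\one\to\two$, then $R^r\subseteq\Cl^r\cap\To=\Iso$ by Lemmas~\ref{lem:pigeonhole} and~\ref{lem:fibers}, so (1) holds. Otherwise, every map in $R$ is a quotient map or has empty domain. Let $\mathcal D$ be the class of spaces $T$ such that every map to $T$ from a nonempty fiber of a map in $R$ is constant. Let $N$ be the class of maps whose fibers lie in $\mathcal D$. By Lemmas~\ref{lem:fibers}(1) and~\ref{lem:pullbacks},
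\[
R^r=N\quad\text{if }R\subseteq\Surj,\qquad R^r=N\cap\Split\quad\text{otherwise}.
\]
If $\two\notin\mathcal D$, then no space in $\mathcal D$ has two distinct points. Thus $N=\Inj$, and (1) holds.

If $\two\in\mathcal D$, then $R^r$ contains $\two\to\one$, so $R^{rr}\subseteq\Inj$. When $R^r=N\supseteq\Inj$, we get $R^{rr}\subseteq\Ind\cap\Inj=\Iso$. When $R^r\subseteq\Split\subseteq\Quot$, we get $R^{rr}=\Inj$. In both cases (2) holds.
\end{proof}

\subsection{Finiteness}\label{sec:finite}
We first check that the shifts preserve the list of standard pairs.

\begin{prop}\label{prop:table}
The shifts of the standard pairs are as listed in Table~\ref{table}.
\end{prop}

\begin{proof}
We begin with $\sigma$. Proposition~\ref{prop:left} applies to rows 2, 4, 6, 7, 9, 10, 11, 13, 14, 16, and 18. For row 6, note that $(\To)^l$ contains $S\to\one$ and lies in $\Emb^l=\Surj$. The left classes of rows 1, 5, 8, 12, 15, and 17 are the right classes of rows 2, 4, 9, 11, 14, and 16, respectively, so Lemma~\ref{lem:two-sided} applies to them. Every map in $\Sum$ is a pullback of $\one\to\two$, which lies in $\Disc$. Hence $\Disc^l=\Sum^l=\Con$, and $(\Sum^+)^l=\Con\cap\Inj$ by \eqref{eq:plus}. This handles rows 3, 19, and 20.

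For $\tau$, Proposition~\ref{prop:right-init} applies to rows 2, 4, 7, 9, 11, 14, 16, and 18. Indeed, since $\Dense\subseteq\Con$, the right classes of rows 7 and 18 lie in $\Cl$ and $\Cl^+$, respectively. Both contain $\one\to\two$, and the second contains $I\to\one$. The right classes of rows 1, 3, 10, and 13 are the left classes of rows 2, 4, 11, and 14. In rows 6 and 12, $R$ contains $\Inj$ and $\two\to\one$, so $R^r=\Iso$. In rows 19 and 20, $R$ contains $\two\to\one$ and lies in $\Quot$, so $R^r=\Inj$. In rows 5, 8, 15, and 17, $R$ contains $S\to\one$ and lies in $\Cl^r$, so $R^r=\To$ by Lemma~\ref{lem:fibers}.
\end{proof}

\begin{thm}\label{thm:finite}
For every lifting pair $\pi$ in $\Top$, the pairs $\sigma\sigma\pi$, $\tau\sigma\pi$, $\sigma\tau\pi$, and $\tau\tau\pi$ are standard. Consequently, the monoid $\QN(\Top)$ is finite.
\end{thm}

\begin{proof}
If $L\not\subseteq\Init$, then $\sigma\pi$ is standard, and so are its shifts. If $L\subseteq\Init$, then the left class of $\sigma\pi$ contains $\Bij$ and its right class lies in $\Init$. Its shifts are then standard by Propositions~\ref{prop:left} and~\ref{prop:right-init}. Similarly, either $\tau\pi$ is standard by Proposition~\ref{prop:right-init} or~\ref{prop:nonquotient}, or its shifts are standard by Proposition~\ref{prop:quotient}.

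Now describe the action of a nonempty word as in Lemma~\ref{lem:orbit}. Only finitely many such descriptions involve fewer than two shifts. Any other word acts through the choice of $\pi_l$ or $\pi_r$, the first two shifts, a self-map of the twenty standard pairs, and the choice of a side. There are finitely many possibilities for these data.
\end{proof}

\begin{cor}\label{cor:ten}
Exactly ten classes of continuous maps are both left classes and right classes, namely
\[
\All,\quad\Iso,\quad\Surj,\quad\Emb,\quad\Cl,\quad\Inj,\quad\Ind,\quad\Bij,\quad\Init,\quad\Cl^+.
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:two-sided}, the right class of $\pi$ is a left class exactly when $\sigma\tau\pi=\pi$. Such a pair is standard by Theorem~\ref{thm:finite}. In Table~\ref{table}, the solutions are rows 1, 2, 3, 4, 9, 10, 11, 13, 14, and 16.
\end{proof}

\subsection{The size of an orbit}\label{sec:31}
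By Corollary~\ref{cor:ten}, the blocks $\sK$, $\sA$, $\sB$, and $\sC$ of Table~\ref{table} involve 13, 4, 4, and 3 classes, respectively, and no class occurs in two blocks. Call a lifting pair \emph{exceptional} if it lies in none of these blocks. An exceptional pair consists of two distinct classes, and by the same corollary neither occurs in any other pair.

The table shows that $\sK\cup\sA$, $\sK\cup\sA\cup\sB$, and $\sK\cup\sA\cup\sC$ are closed under shifts. It also shows the following.
\begin{equation}\label{eq:stay}
\text{Every pair in $\sB$ or $\sC$ has a shift in the same block.}
\end{equation}

\begin{defn}
The \emph{left branch} of $\pi$ consists of $\sigma\pi$ and its iterated shifts. The \emph{right branch} consists of $\tau\pi$ and its iterated shifts.
\end{defn}

\begin{lemma}\label{lem:branches}
\leavevmode
\begin{enumerate}
\item If $L\not\subseteq\Init$, the left branch has no exceptional pair. It misses $\sC$, and it misses $\sB$ unless $L\subseteq\Bij$.
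\item If $L\subseteq\Init$, the left branch has no exceptional pair other than possibly $\sigma\pi$. It misses $\sB$ if $L\subseteq\Cl^+$, and it misses $\sC$ otherwise.
\item If $R\subseteq\Init$, the exceptional pairs in the right branch are $[19]$ when $\tau\pi=[19]$, are $[20]$ and $[18]$ when $\tau\pi=[20]$, and otherwise there are none. The branch misses $\sB$ if $R\subseteq\Cl^+$. It misses $\sC$ if $R\not\subseteq\Cl^+$ or $R\subseteq\Inj$.
\item If $R\not\subseteq\Init$, the right branch has no exceptional pair other than possibly $\tau\pi$. It misses $\sC$, and it misses $\sB$ unless $R\subseteq\Bij$. If $\tau\pi$ is exceptional, then the branch misses $\sB$, and $\two\to\one$ lies in $R^r$ but not in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) follow from Propositions~\ref{prop:left} and~\ref{prop:right-init} and the table. Part (4) follows from Propositions~\ref{prop:nonquotient} and~\ref{prop:quotient}, using \eqref{eq:stay} and the fact that $\two\to\one$ does not lift against itself.

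For (2), write $\sigma\pi=(L',R')$, so that $\Bij\subseteq L'$ and $R'=L^{lr}\subseteq\Init$. Proposition~\ref{prop:left} gives $\sigma\sigma\pi\in\{[1],[3],[10],[13]\}$. If $R'\not\subseteq\Surj$, then $L\not\subseteq\Surj$, and $R'$ contains $\one\to\two$ by Lemmas~\ref{lem:pushouts}(1) and~\ref{lem:pullbacks}(3). Thus $\tau\sigma\pi$ is neither $[19]$ nor $[20]$.

If $L\subseteq\Cl^+$, then $R'\subseteq\Cl^+$ and $L'\supseteq\Dense\cap\Inj$. So $\sigma\sigma\pi\ne[13]$, and both shifts of $\sigma\pi$ lie in $\sK\cup\sA\cup\sC$. Otherwise $\tau\sigma\pi\in\{[5],[15]\}$, and both shifts lie in $\sK\cup\sA\cup\sB$. Now apply \eqref{eq:stay} to $\sigma\pi$.
\end{proof}

\begin{thm}\label{thm:31}
The orbit of any class of continuous maps has at most $31$ elements. The orbit of the class
\[
(\Split\cap\Tz)\cup\{\varnothing\to S\}
\]
has exactly $31$ elements.
\end{thm}

\begin{proof}
Let $P$ be a class, and let $x$ be the number of exceptional pairs in $\Omega(P)$. By Lemma~\ref{lem:orbit}, the orbit of $P$ has at most $25+2x$ elements. If $\Omega(P)$ misses $\sB$ or $\sC$, it has at most $22+2x$. It therefore suffices to show that either $x\le3$, or $x\le4$ and $\Omega(P)$ misses $\sB$ or $\sC$.

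The collection $\Omega(P)$ consists of $\pi_l=(P^l,P^{lr})$, $\pi_r=(P^{rl},P^r)$, and their four branches. By \eqref{eq:stay}, it misses $\sB$ as soon as all four branches do, and likewise for $\sC$. We apply Lemma~\ref{lem:branches} in three cases. We use throughout that each of the ten classes in Corollary~\ref{cor:ten} contains either all of $P$, $P^{lr}$, and $P^{rl}$ or none of them.

\emph{Case 1: $P\subseteq\Init$.} Here $P^l$ contains $\Bij$ and $P^r$ contains $S\to\one$. If $P\subseteq\Cl^+$, then $P^l$ also contains $\Dense\cap\Inj$, and all four branches miss $\sB$. Otherwise all four miss $\sC$.

Outside the right branch of $\pi_l$, only $\pi_l$, $\pi_r$, $\sigma\pi_r$, and $\tau\pi_r$ can be exceptional. So $x\le4$ unless $\tau\pi_l\in\{[19],[20]\}$. In that event $\two\to\one$ lies in $P^{lrr}\subseteq P^r$, and $\tau\pi_r$ is not exceptional. This gives $x\le4$ when $\tau\pi_l=[19]$.

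When $\tau\pi_l=[20]$, we have $P\subseteq P^{lrrl}=\Sum^+$. Moreover, $P$ contains a noninjective map and a map $\varnothing\to Y$ with $Y$ nonempty. Hence $P^{rl}$ lies in $\Sum^+$ and contains $I\to\one$. It also contains the retract $\varnothing\to\one$ of $\varnothing\to Y$, and its pushout $\one\to\two$. It follows that $P^{rll}=\Con\cap\Inj$. So $\sigma\pi_r=[18]$ already lies in the right branch of $\pi_l$, and again $x\le4$.

\emph{Case 2: $P\not\subseteq\Init$ and $P\subseteq\Inj$.} Here $P^l$ contains $S\to\one$, so neither left branch has an exceptional pair. By Lemma~\ref{lem:pullbacks}(1), $P^{lr}$ contains a bijection that is not a homeomorphism. So the right branch of $\pi_l$ has no exceptional pair, by Proposition~\ref{prop:nonquotient}. Thus $x\le3$ unless $\tau\pi_r=[20]$. In that event $x\le4$ and $(\one\to\two)\notin P^r$. The latter implies $P\not\subseteq\Bij$, so all four branches miss $\sB$.

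\emph{Case 3: $P\not\subseteq\Init$ and $P\not\subseteq\Inj$.} The left branch of $\pi_r$ and the right branch of $\pi_l$ miss both $\sB$ and $\sC$. The first has no exceptional pair, and the second has at most one. By Lemma~\ref{lem:pushouts}(2) we have $P^r\subseteq\Tz$, so $P^r\subseteq\Init$ would imply $P^r\subseteq\Inj$. Hence the right branch of $\pi_r$ misses $\sC$ and has at most one exceptional pair. The left branch of $\pi_l$ misses $\sB$ or $\sC$ and has at most one exceptional pair.

If neither right branch has an exceptional pair, then $x\le3$. If that of $\pi_l$ has one, then $\two\to\one$ lies in $P^{lrr}\subseteq P^r$, so the right branch of $\pi_r$ has none and misses $\sB$. If the right branch of $\pi_r$ has one, it also misses $\sB$. In both situations $x\le4$ and $\Omega(P)$ misses $\sB$ or $\sC$. This completes the proof of the upper bound.

Finally, let $P$ be the class in the statement. Then $P^l$ consists of the maps in $\Sum^+$ other than the maps $\varnothing\to Y$ with $Y$ nonempty. It contains $\one\to\two$ and $I\to\one$, so $\sigma\pi_l=[18]$. The class $P^r$ consists of the injections along which every map from $S$ lifts. These are bijections. They include $\mathbb R_{\mathrm{discrete}}\to\mathbb R$, but not the bijection $\two\to S$. Hence $\Iso\subsetneq P^r\subsetneq\Bij$, and $\tau\pi_r=[14]$ by Proposition~\ref{prop:nonquotient}. Starting from $[14]$ and $[18]$, the shifts in Table~\ref{table} reach all of $[1],\dots,[18]$. These pairs involve 26 classes.

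Every standard left class containing $\one\to\two$ also contains $\varnothing\to\one$, so $\pi_l$ is not standard. No standard left class lies strictly between $\Fin$ and $\All$, so $\pi_r$ is not standard. The two pairs differ, because $\varnothing\to\one$ lies in $P^{rl}$ but not in $P^l$. They therefore contribute four further classes. The class $P$ itself is neither a left nor a right class, since it contains $\varnothing\to S$ but not its retract $\varnothing\to\one$. The orbit has $26+4+1=31$ elements.
\end{proof}

\section{Chain complexes and an infinite orbit}\label{sec:chain}

The closure properties in Proposition~\ref{prop:closure} hold in every complete and cocomplete category, but they do not by themselves force finiteness. To see this, consider the category of unbounded chain complexes of vector spaces over a field $k$. Let $J_n$ be the class of chain maps that are bijective in all degrees at most $n$.

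\begin{prop}
For every integer $n$ we have $J_n^{rr}=J_{n+1}$. In particular, the orbit of $J_0$ is infinite, and so is the Quillen negation monoid of chain complexes over $k$.
\end{prop}

\begin{proof}
Let $D^m$ be the complex with $k$ in degrees $m$ and $m-1$ and the identity as differential. Chain maps $D^m\to X$ correspond to elements of $X_m$, and chain maps $X\to D^m$ correspond to linear forms on $X_{m-1}$. Put $Q_m=\{0\to D^m,\ D^m\to0\}$. Then $Q_m^r$ consists of the maps that are bijective in degree $m$, and $Q_m^l$ consists of those that are bijective in degree $m-1$.

For $m\le n+1$ we have $J_n\subseteq Q_m^l$, that is, $Q_m\subseteq J_n^r$. Hence $J_n^{rr}\subseteq J_{n+1}$.

For $m\ge n+2$ we have $Q_m\subseteq J_n$, so every $g\in J_n^r$ is bijective in degrees at least $n+2$. Let $h\in J_{n+1}$, and suppose that $hu=vg$. Set $\lambda_i=u_ig_i^{-1}$ for $i\ge n+2$ and $\lambda_i=h_i^{-1}v_i$ for $i\le n+1$. Then $\lambda g=u$ and $h\lambda=v$. The map $d\lambda_i-\lambda_{i-1}d$ vanishes after precomposition with $g_i$, and also after postcomposition with $h_{i-1}$. For every $i$ at least one of these two maps is bijective, so $\lambda$ is a chain map. Thus $g\boxslash h$, and $J_{n+1}\subseteq J_n^{rr}$.
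\end{proof}

\end{document}
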